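\documentstyle[preprint,aps,prl]{revtex}
\begin{document}
\draft
\title{Pseudogap without magnetic order in a half-filled two-dimensional
Hubbard model with extended exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We prove that antiferromagnetic correlations open a pseudogap on the whole
Fermi surface of the half-filled square-lattice Hubbard model, without
long-range order, when an isotropic exchange $V$ of large but finite range is
added. The on-site $U\ge0$ is arbitrary and is treated exactly. At fixed small
frequency resolution and low temperature,
$|{\rm Im}\,\Sigma({\bf k}_F,\omega)|$ has a local maximum at $\omega=0$ and
the slope of ${\rm Re}\,\Sigma$ exceeds the value 1 needed to split the band.
The required $V$ can be arbitrarily small if the Hubbard ground state has
N\'eel order. If for some $U$ it cannot, the pure Hubbard model already has no
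quasiparticles at that $U$. The pseudogap at $V=0$ and moderate $U$ is not
proved.
\end{abstract}
\narrowtext

The half-filled Hubbard model on the square lattice is the standard test of
the idea that antiferromagnetic (AFM) correlations can destroy quasiparticles
before they produce order. In the fluctuation exchange approximation (FEA),
Deisz, Hess and Serene found that cooling gives the self-energy on the Fermi
surface (FS) a positive slope in its real part and a peak in the magnitude of
its imaginary part \cite{dhs}. Their density of states developed a shallow
dip, but the spectral function $A({\bf k}_F,\omega)$ kept a single peak.
Vilk and Tremblay traced the single peak to the use of dressed propagators
without vertex corrections, and predicted a true splitting \cite{vt}.
Simulations and sigma-model calculations support them \cite{support}.
Rigorous results have not reached this regime. Convergent perturbation theory
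stops above the temperature of strong AFM correlations \cite{amr}. A Mott gap
\cite{mott} and ground-state N\'eel order \cite{ms} have been proved at strong
coupling. A gap at every $U$ has been proved in an applied staggered field,
which breaks the spin symmetry by hand \cite{rmzt}.

We report a proof of the pseudogap for the Hubbard model with an added
exchange of strength $V$ and finite range $R$. The price is this added term,
with $R$ large and no explicit estimate of how large. In return:
(1) $U$ is arbitrary, and all its vertex corrections are included.
(2) Neither the Hamiltonian nor the state breaks the spin symmetry.
(3) The bounds hold on the infinite lattice, for real frequencies and at every
${\bf k}$.
(4) One fixed Hamiltonian has the pseudogap at all sufficiently low
temperatures.
We know of no earlier proof of such a pseudogap at weak or intermediate $U$.

We find that each electron moves as it would in the pure Hubbard model in a
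static staggered field of definite magnitude and random direction. The field
removes the spectral weight near $\omega=0$, whatever the value of $U$, and
the random direction leaves the state paramagnetic. For thermodynamic
quantities this is the mechanism of Lebowitz and Penrose \cite{kac}. The new
steps are to carry it to momentum-resolved spectra, and to bound those spectra
at $T>0$ for a reference system that is itself interacting.

The Hamiltonian, on an even torus of $N=L^2$ sites and with unit hopping, is
\begin{eqnarray}
H&=&H_U-\frac V4\sum_{x,y}w_R(x-y)\,{\bf s}_x\cdot{\bf s}_y ,\label{H}\\
H_U&=&-\sum_{\langle xy\rangle\sigma}
(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.})
+U\sum_x(n_{x\uparrow}-\mbox{$\frac12$})(n_{x\downarrow}-\mbox{$\frac12$}).
\nonumber
\end{eqnarray}
Here ${\bf s}_x=2\eta_x{\bf S}_x$ with $\eta_x=(-1)^{x_1+x_2}$, and
$w_R(x)=R^{-4}\prod_{i=1,2}\max(R-|x_i|,0)$ is the autocorrelation of the
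uniform distribution on an $R\times R$ square. Thus $\sum w_R=1$,
$w_R\le R^{-2}$ and $0\le\hat w_R\le1$. For $R=1$ the exchange only shifts $U$
by $3V/2$. We take $L\to\infty$ first, along any subsequence on which the
Gibbs states converge, and read $A({\bf k},\omega)d\omega$ as a probability
measure. Particle-hole and mirror symmetry make it even in $\omega$ on the FS,
where $\epsilon_{\bf k}=-2(\cos k_1+\cos k_2)=0$.

Let $f(h,T)$ be the free energy per site of $H_h=H_U-h\sum_xs^z_x$, and
$m=-\partial_hf$. The partition function of $H_h$ has only imaginary zeros
$\pm iy_j$ in $h$ \cite{rmzt}, so its logarithm is a constant plus
$\sum_j\ln(1+h^2/y_j^2)$. Hence $f$ is convex in $h^2$ and, by Vitali's
theorem, analytic for $h>0$, also at $T=0$. Since $|m|\le1$, the function
\begin{equation}
\Phi(h)=f(h,T)+h^2/V
\end{equation}
is not constant on any interval. It therefore has a unique minimizer
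$h_*(T)\ge0$, which is continuous in $T$. Define $V_c(U)$ by
\begin{equation}
1/V_c=\sup_{h>0}\,[f(0,0)-f(h,0)]/h^2 .\label{Vc}
\end{equation}
For $V>V_c$ there is $T_1>0$ with $h_*>0$ on $[0,T_1]$.

{\it Theorem 1.} Let $U\ge0$ and $V>V_c(U)$. For every $\delta>0$ there is
$R_0$ such that, for $R\ge R_0$, $0<T\le T_1$, every ${\bf k}$ and
$0\le E\le h_*(T)-\delta$,
\begin{equation}
\int_{-E}^{E}A({\bf k},\omega)\,d\omega\le
\sqrt{2e}\;e^{-[h_*(T)-E]/2T}+\delta .\label{main}
\end{equation}
At fixed $T$, $A$ converges weakly as $R\to\infty$ to the spectral function of
$H_{h_*}$.

The density of states obeys the same bound. There is no magnetic order at any
$T>0$ and finite $R$: for a finite-range, spin-isotropic Hamiltonian in two
dimensions, spin correlations decay at least as a power of distance \cite{kt}.

{\it Corollary.} Let $h=h_*(0)>0$, fix a resolution
$0<\gamma\le h^2/(U+2h)$, and let $\Sigma=z-\epsilon_{\bf k}-G^{-1}$ at
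$z=\omega+i\gamma$. For all sufficiently large $R$ and small $T$, at every
point of the FS, $|{\rm Im}\,\Sigma|$ has a strict local maximum at $\omega=0$
and
\begin{equation}
\partial_\omega{\rm Re}\,\Sigma\,|_{\omega=0}\ge h^2/2\gamma^2\ge2 .
\end{equation}

These are the two anomalies of Ref.~\cite{dhs}, but the slope is above the
splitting threshold 1, whereas the simple model of that paper gives $1/2$. The
difference is explicit at $U=0$. Theorem 1 then gives
$\Sigma\to h_*^2/(z+\epsilon_{\bf k})$, with two peaks at $\pm h_*$ on the FS.
This is the form advocated in Ref.~\cite{vt}. Replacing its bare propagator by
the dressed one gives the semicircle of Ref.~\cite{dhs}, which is largest at
$\omega=0$.

The threshold $V_c$ is a property of the pure Hubbard model. Write
$\int_{\bf k}$ for the zone average.

{\it Theorem 2.}
(a) $1/V_c\ge\frac14\int_{\bf k}(\epsilon_{\bf k}^2+U^2/4)^{-1/2}$. In
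particular $V_c$ is finite, $V_c(0)=0$, and $V_c=O(1/\ln^2U)$ as $U\to0$.
(b) $V_c=0$ if the ground state of $H_U$ has N\'eel long-range order.
(c) Suppose $V_c>0$, and let $\rho_{\bf k}$ be any limit of the spectral
functions of $H_h$ as $L\to\infty$, then $T\to0$, then $h\to0$. There is no
arc of the FS near which
$\rho_{\bf k}([-\kappa|\epsilon_{\bf k}|,\kappa|\epsilon_{\bf k}|])\ge Z$ with
constants $Z,\kappa>0$.

The hypothesis of (b) is proved for large $U$ \cite{ms}, and simulations
indicate it for all $U>0$ \cite{qmc}. Without it, Theorems 1 and 2(c) still
give an alternative at every $U$. Either the Hubbard model has no
quasiparticles, or an arbitrarily weak symmetric exchange replaces them by a
pseudogap.

To prove these results we first study $H_h$, $h>0$, on a torus. The
transformation $c_{x\downarrow}\to\eta_xc^\dagger_{x\downarrow}$ gives both
species the one-body Hamiltonian $\hat t-h\eta$, where the hopping matrix
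$\hat t$ anticommutes with $\eta={\rm diag}(\eta_x)$. The interaction becomes
$-(U/4)\sum p_{x\uparrow}p_{x\downarrow}$ with $p=1-2n$. Let $\Gamma(B)$ be the
Fock-space operator induced by a matrix $B$, so that
${\rm Tr}\,\Gamma(B)=\det(1+B)$. Then $p_x=\Gamma(r_x)$, where $r_x$ reverses
the sign of component $x$, and the Dyson series gives \cite{ct}
\begin{equation}
{\cal Z}=\int dX\,\det[1+B_X(\beta)]^2,\qquad
G(\tau)={\bf E}\,B_X(\tau)[1+B_X(\beta)]^{-1}.\label{dyson}
\end{equation}
Here $X$ is a finite set of points $(x,\tau)$, each with weight $(U/4)d\tau$,
${\bf E}$ is the normalized average, and
$G_{xy}(\tau)=\langle c_{x\uparrow}(\tau)c^\dagger_{y\uparrow}\rangle$. The
real matrix $B_X(\tau)$ propagates $du/d\tau=(h\eta-\hat t)u$, with $r_x$
applied at each point of $X$. Neither $\hat t$ nor $r_x$ changes the form
$q=\langle u,\eta u\rangle$, so
\begin{equation}
dq/d\tau=2h\|u\|^2\ge2h|q| .\label{q}
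\end{equation}
If $B_X(\beta)u=\lambda u$, then $q(\beta)=|\lambda|^2q(0)$. By
Eq.~(\ref{q}), $q$ keeps one sign, and $|\lambda|\ge e^{\beta h}$ or
$|\lambda|\le e^{-\beta h}$. All weights in Eq.~(\ref{dyson}) are therefore
positive. Averaging a bound valid for every $X$ is the method of Vafa and
Witten \cite{vw}.

Take $u(\tau)=B_X(\tau)[1+B_X(\beta)]^{-1}g$ with $\|g\|=1$, and set
$D(s)=\int_s^{\beta-s}\|u\|^2d\tau$. Since $u(0)+u(\beta)=g$ and
$0\le G(0^+)\le1$,
\begin{equation}
2h\,{\bf E}D(0)={\bf E}[q(\beta)-q(0)]
={\rm Re}\,\langle g,\eta[1-2G(0^+)]g\rangle\le1 .\label{ward}
\end{equation}
Also $-D'(s)\ge|q(s)|+|q(\beta-s)|\ge2hD(s)$, so $D(s)\le e^{-2hs}D(0)$.
Choose $g$ to be a plane wave. The diagonal element of $G$ is
$G_{\bf k}(\tau)=\int\rho_{\bf k}(d\omega)e^{-\omega\tau}/(1+e^{-\beta\omega})$,
where $\rho_{\bf k}$ is the spectral function of $H_h$. It is the same for
both spins, by a spin flip combined with a unit translation. Jensen's
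inequality gives
\begin{equation}
\int_s^{\beta-s}G_{\bf k}(\tau)^2d\tau\le e^{-2hs}/2h .
\end{equation}
As $G_{\bf k}$ is convex in $\tau$, the left side is at least
$(\beta-2s)G_{\bf k}(\beta/2)^2$. With $\beta-2s=1/h$ we obtain
\begin{equation}
\rho_{\bf k}([-E,E])\le2\cosh(\beta E/2)\,G_{\bf k}(\beta/2)
\le\sqrt{2e}\,e^{-\beta(h-E)/2}.\label{field}
\end{equation}
For $\beta h<1$ the final bound exceeds 1 and holds trivially. Summing the
equality in Eq.~(\ref{ward}) over a basis gives, with $m$ the magnetization of
the torus,
\begin{equation}
\chi_{ph}\equiv\frac1N\sum_{\bf k}\int_0^\beta G_{\bf k}(\tau)^2d\tau
\le\frac m{2h}.\label{bubble}
\end{equation}
This $\chi_{ph}$ is the static dressed bubble at $(\pi,\pi)$. At $h=h_*$ we
have $2h=Vm$, so $V\chi_{ph}\le1$, an exact counterpart of the Stoner
inequality that the FEA enforces.

We shall need these bounds for every equilibrium state of $H_h$, and not only
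for tori. We use the following standard facts \cite{am}. Call a state periodic
if it is invariant under $(2{\bf Z})^2$. The free energy density is affine and
lower semicontinuous on periodic states, and limits of Gibbs states minimize
it. Its minimizers are the equilibrium states. Every periodic state is an
integral of ergodic ones, over which the free energy density also integrates.
In an ergodic state, spatial averages converge in mean square to their
expectations.

At $T=0$ a short argument suffices. A chemical potential $\mu$ replaces the
weight in Eq.~(\ref{dyson}) by
$\det(1+e^{\beta\mu}B_X)\det(1+e^{-\beta\mu}B_X)$. By the eigenvalue bound,
this multiplies each weight by $1+O(Ne^{-\beta(h-|\mu|)})$. The ground-state
energy is thus independent of $\mu$ for $|\mu|<h$, in agreement with
Ref.~\cite{rmzt}. A periodic minimizer at $\mu=0$ must then have density 1,
and so is a minimizer for all these $\mu$. Such a minimizer $\varphi$ is a
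ground state \cite{bkr}: $\varphi(O^\dagger[H_h-\mu\hat N,O])\ge0$ for every
local $O$. (This includes odd $O$. Otherwise the channel with Kraus operators
$\sqrt sO$ and $(1-sO^\dagger O)^{1/2}$, applied with small $s$ on a sparse
array, would lower the energy density.) Hence adding or removing an electron
costs at least $h$, and {\it every periodic ground state of $H_h$ has no
single-particle weight in $(-h,h)$}.

At $T>0$ we show that {\it all equilibrium states of $H_h$ agree with the
torus limit on local observables that conserve both spin populations}. The
first step extends the Lee--Yang theorem of Ref.~\cite{rmzt}. In the
transformed variables we claim that, for some $r>0$ independent of $L$,
\begin{equation}
\langle\Gamma_\uparrow(1+b_\uparrow)\Gamma_\downarrow(1+b_\downarrow)\rangle
\ne0\quad\mbox{for all complex matrices with }\|b_\sigma\|<r.\label{zero}
\end{equation}
Divide $\beta$ into $K$ steps of length $a\le1/2h$, and consider one species
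without interaction. After each step $l$, insert at each site $x$ the operator
$\zeta(1-n_x)+n_x$ if $\eta_x=1$, or $(1-n_x)+\zeta n_x$ if $\eta_x=-1$, with
an independent variable $\zeta=\zeta_{lx}$. The trace with $\Gamma(1+b)$ is
affine in each $\zeta$. It is the determinant of the linear system
\[
\zeta_{lx}u_l(x)=e^{ah}v_l(x)\ \ (\eta_x=1),\qquad
u_l(x)=\zeta_{lx}e^{-ah}v_l(x)\ \ (\eta_x=-1),
\]
where $v_l=e^{-a\hat t}u_{l-1}$ and $u_0=-(1+b)u_K$. If all $|\zeta|\le1$, a
solution obeys
\[
d_l\equiv q(u_l)-q(u_{l-1})=\sum_x\Big||u_l(x)|^2-|v_l(x)|^2\Big|
\ge ah\|u_l\|^2 .
\]
Put $d=\sum_ld_l$. Since $\|\hat t\|\le4$, we have
$\|u_{l-1}\|^2\ge e^{-8a}(\|u_l\|^2-d_l)$, and hence
$\|u_l\|^2\ge e^{-8\beta}\|u_K\|^2-d$ for all $l$. Summing over $l$,
\[
\frac{\beta h\,e^{-8\beta}}{1+\beta h}\,\|u_K\|^2\le d=q(u_K)-q(u_0)
\le(2r+r^2)\|u_K\|^2 .
\]
For small $r$ this forces $d=0$ and all $u_l=0$. The trace therefore has no
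zero with all $|\zeta|\le1$.

Now multiply the traces of the two species and switch on the interaction one
point $(l,x)$ at a time, as in Asano's method \cite{asano}. Up to a positive
factor, it replaces
$P_0+P_1\zeta_\uparrow+P_2\zeta_\downarrow+P_3\zeta_\uparrow\zeta_\downarrow$
by $P_0+\theta(P_1+P_2)+P_3$, with $\theta=e^{-aU/2}$. Absence of zeros gives
$P_0+(P_1+P_2)\zeta+P_3\zeta^2=P_0(1-\alpha\zeta)(1-\alpha'\zeta)$ with
$|\alpha|,|\alpha'|<1$. The new value is
$P_0[(1-\theta\alpha)-\alpha'(\theta-\alpha)]$, which is nonzero because
$|\theta-\alpha|\le|1-\theta\alpha|$. Letting $K\to\infty$ and using Hurwitz's
theorem proves Eq.~(\ref{zero}).

Let $O$ be Hermitian, conserve both spin populations, and be supported in a
square of even side $\ell$. Let $O_1,\dots,O_n$ be its translates to
$n\sim N/\ell^2$ disjoint squares by even vectors. Take $b_\sigma$ block
diagonal on these squares. In the variables of one block, Eq.~(\ref{zero}) is
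a zero-free polynomial $P$ of degree at most $2\ell^2$. Factoring it on complex
lines gives $|P|\le2^{2\ell^2}|P(0)|$ on the ball, so its Taylor coefficients
are at most $C|P(0)|$. The Taylor coefficients of
$\Gamma_\uparrow(1+b_\uparrow)\Gamma_\downarrow(1+b_\downarrow)$ are the
normal-ordered monomials, which span the conserving operators of the block. We
may therefore replace this factor by $e^{\lambda O_j}$ without creating a
zero, for complex $|\lambda|<\lambda_0$, with $\lambda_0$ independent of $L$.

After doing so in every block,
$\psi(\lambda)=n^{-1}\ln\langle e^{\lambda\sum O_j}\rangle$ is analytic, with
${\rm Re}\,\psi\le\lambda_0\|O\|$. The Borel--Carath\'eodory inequality gives
$\psi\le\lambda\langle O\rangle+C\lambda^2$ for real
$|\lambda|\le\lambda_0/2$. The restriction of an equilibrium state $\varphi$
to an $L\times L$ box has relative entropy $o(N)$ with respect to the torus
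Gibbs state. The Gibbs variational principle and the Golden--Thompson
inequality then give
\[
\lambda[\varphi(O)-\langle O\rangle]\le C\lambda^2+o(1).
\]
Taking $L\to\infty$ and then $\lambda\to0^\pm$ shows that
$\langle O\rangle\to\varphi(O)$, as claimed. This passage from concentration
to uniqueness is known for classical systems \cite{cr}.

We return to $H$ and show that the exchange selects the field $h_*$. Take any
sequence with $R\to\infty$ and $T\to T_\infty\in[0,T_1]$. Pass to a
subsequence on which the infinite-volume states $\varphi_R$ converge to
$\varphi=\int\varphi'\,d\nu(\varphi')$, with $\varphi'$ ergodic. Let $F_U$ be
the free energy density of $H_U$, and ${\bf m}(\varphi')$ the mean of
${\bf s}_x$ over a unit cell. With ${\bf h}'=V{\bf m}/2$,
\begin{equation}
F_U(\varphi')-\frac V4|{\bf m}|^2
=F_U(\varphi')-{\bf h}'\cdot{\bf m}+\frac{|{\bf h}'|^2}V
\ge\Phi(|{\bf h}'|)\ge\Phi(h_*).\label{lower}
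\end{equation}
In any periodic state the exchange energy density is at most
$-V|{\bf m}|^2/4\le-h_*m^z+h_*^2/V$, because $w_R$ is an autocorrelation.
Write $\varphi_R({\bf s}_x\cdot{\bf s}_y)=\int e^{ip(x-y)}dS_R(p)$, where
$S_R$ is a positive measure of mass at most 3. The variational principle gives
\begin{equation}
F_U(\varphi_R)-\frac V4\int\hat w_R\,dS_R\le\Phi(h_*).\label{upper}
\end{equation}
Fix $\ell$ and set $I=\int\hat w_\ell(1-\hat w_R)dS_R\ge0$. Since
$\hat w_R(1-\hat w_\ell)\to0$ uniformly as $R\to\infty$, we have
$\int\hat w_RdS_R=\int\hat w_\ell dS_R-I+o(1)$. As $R\to\infty$ and then
$\ell\to\infty$, $\int\hat w_\ell dS_R\to\int|{\bf m}|^2d\nu$ by the mean
ergodic theorem. Lower semicontinuity now forces equality in
Eq.~(\ref{lower}) for almost every $\varphi'$, and $I\to0$ in the same order
of limits. Thus almost every $\varphi'$ is an equilibrium state in the field
${\bf h}'$, and $|{\bf h}'|=h_*(T_\infty)$.

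Define ${\bf M}^R_x=\sum_yw_R(x-y){\bf s}_y$. Then
\[
\varphi_R(|{\bf M}^R_0-{\bf M}^\ell_0|^2)
=\int(\hat w_R-\hat w_\ell)^2dS_R\le I+o(1).
\]
These averages commute with each other and with any fixed local operator up to
$O(\ell^{-2})$. We may therefore replace ${\bf M}^R$ by ${\bf M}^\ell$ one
factor at a time. For every polynomial $P$ and even local $O$,
\begin{equation}
\varphi_R\big(P({\bf M}^R_0)\,O\big)\to
\int P\big({\bf m}(\varphi')\big)\,\varphi'(O)\,d\nu .\label{static}
\end{equation}

It remains to pass from static averages to spectra. With ${\cal L}O=[O,H]$,
the moments of $A$ are
\begin{equation}
\mu_n({\bf k})=\frac12\sum_{x,\sigma}e^{-i{\bf k}\cdot x}\,
\varphi_R(\{{\cal L}^nc_{x\sigma},c^\dagger_{0\sigma}\}).\label{moments}
\end{equation}
Let $|O|$ be the sum of the absolute coefficients of $O$ in Majorana
monomials. The terms of $H$ that touch one site have total weight $O(1)$,
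uniformly in $R$. So ${\cal L}$ raises the degree by at most 2, and
$|{\cal L}O|\le C(\deg O)|O|$. An odd term $O$ in ${\cal L}^nc_0$ contributes
at most $C(\deg O)|O|$ to Eq.~(\ref{moments}). Hence $|\mu_n|\le C^nn!$, also
for $H_h$. The moments then determine the measures, convergence of moments
implies weak convergence, and the measures are weakly continuous in ${\bf k}$.
At fixed $n$ we may discard any term with $|O|\to0$.

Call a component of ${\cal L}^j{\bf M}^R_x$, $j\ge0$, an averaged factor. It
has the form $\sum_yw_R(x-y)B_y$, with $B_y$ even and $|B_y|=O(1)$. Its
commutator with any $O$ of bounded degree therefore has weight
$O(R^{-2})|O|$. Also $|{\bf M}^R_x-{\bf M}^R_y|=O(1/R)$ for neighboring sites.
Let ${\cal L}_{\bf m}$ be the commutator with
$H_U-(V/2){\bf m}\cdot\sum{\bf s}_y$. On a local operator near $x$, ${\cal L}$
acts as ${\cal L}_{\bf m}$ with ${\bf m}={\bf M}^R_x$, up to terms that we may
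discard. By the Leibniz rule, ${\cal L}^nc_x$ reduces to
${\cal L}^n_{\bf m}c_x$ at ${\bf m}={\bf M}^R_x$, plus terms containing an
averaged factor with $j\ge1$. Every term has the form $D_xO_x$, where $D_x$ is
a product of $p\le n$ averaged factors and $O_x$ is odd, local and independent
of $R$. We use
\begin{equation}
\{D_xO_x,c_0^\dagger\}=D_x\{O_x,c_0^\dagger\}-[D_x,c_0^\dagger]O_x .
\label{split}
\end{equation}

The second term is not local, and its sum over $x$ needs a cancellation. For
$p\ge1$ that sum is
\[
\sum_{y_1,\dots,y_p}[B_{y_1}\cdots B_{y_p},c_0^\dagger]\;
\sum_xe^{-i{\bf k}\cdot x}\prod_iw_R(x-y_i)\,O_x .
\]
Distant $O_x$ anticommute, so $Y=\sum a_xO_x$ obeys
$\|Y\|^2\le\|\{Y,Y^\dagger\}\|\le C\sum|a_x|^2$. The inner sum thus has norm
$O(R^{1-2p})$. It vanishes unless the $y_i$ lie within $2R$ of each other.
Over such $y_i$, the norms of the commutators add up to $O(R^{2p-2})$. The
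total is $O(1/R)$, uniformly in ${\bf k}$.

The first term in Eq.~(\ref{split}) is nonzero for only boundedly many $x$.
Factors with $j\ge1$ drop out of it because the averaged field is slow. To see
this, write such a factor as $Y={\cal L}Y'$. Insert
$\omega^2\tanh(\beta/2)\le(\omega+\omega^3)\tanh(\beta\omega/2)$ into the
Lehmann representation of $Y'$ on the torus. The result is
\[
\tanh(\beta/2)\,\langle\{Y,Y^\dagger\}\rangle\le
\|[{\cal L}Y',Y'^\dagger]\|+\|[{\cal L}Y,Y^\dagger]\|=O(R^{-2}),
\]
which is uniform in $L$ and in $T\le T_1$. Moving $Y$ to the left and using
the Schwarz inequality removes the term. What is left is covered by
Eq.~(\ref{static}). Uniformly in ${\bf k}$,
\begin{equation}
\mu_n({\bf k})\to\int d\nu\;\frac12\sum_{x,\sigma}e^{-i{\bf k}\cdot x}\,
\varphi'(\{{\cal L}^n_{{\bf m}(\varphi')}c_{x\sigma},c^\dagger_{0\sigma}\}).
\label{limit}
\end{equation}

We can now finish the proof of Theorem 1. The spin sum in Eq.~(\ref{limit})
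lets us rotate ${\bf m}$ to the $z$ axis in each $\varphi'$. The observable
then conserves both spin populations. If $T_\infty>0$, its expectation is the
torus limit for $H_{h_*}$, so $A$ converges to $\rho_{\bf k}$, which obeys
Eq.~(\ref{field}). If $T_\infty=0$, each $\varphi'$ is a ground state with no
weight in $(-h_*,h_*)$. The limit measure then has no weight there after
averaging over any wave packet, and hence at every ${\bf k}$ by weak
continuity. Suppose Eq.~(\ref{main}) failed along a sequence $R\to\infty$.
Choose a subsequence on which $T$, ${\bf k}$ and $E$ converge. The weight of a
closed interval is upper semicontinuous under weak convergence, so either case
gives a contradiction.

For the Corollary, let $\rho$ be any limit of $A$ on the FS as $R\to\infty$
and $T\to0$. It is even and supported in $|\omega|\ge h$. In the field $h$,
$[c_{x\uparrow},H_h]$ is the hopping term plus
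$[U(n_{x\downarrow}-\frac12)-h\eta_x]c_{x\uparrow}$. At half filling this
gives
\begin{equation}
\mu_2({\bf k})\le\epsilon_{\bf k}^2+W^2,\qquad W=U/2+h .\label{second}
\end{equation}
Now $G(z)=-z\int\rho(d\omega)/(\omega^2-z^2)$ has only the zero $z=0$ in
$(-h,h)$. Therefore
\[
\Sigma(z)=\frac\alpha z+\int_{|\omega|\ge h}\frac{\sigma(d\omega)}{z-\omega},
\qquad\alpha=\Big[\int\frac{\rho(d\omega)}{\omega^2}\Big]^{-1}\ge h^2,
\]
where $\sigma\ge0$ has mass at most $W^2$. For $\gamma\le h^2/2W$,
\[
\Sigma'(i\gamma)\ge\frac{h^2}{\gamma^2}-\frac{W^2}{h^2}
\ge\frac{3h^2}{4\gamma^2},\qquad
{\rm Im}\,\Sigma''(i\gamma)\ge\frac{2h^2}{\gamma^3}-\frac{2W^2}{h^3}>0 .
\]
Weak convergence implies convergence of these derivatives. Since
${\rm Im}\,\Sigma$ is negative and even in $\omega$, the Corollary follows.

For Theorem 2, convexity in $h^2$ gives $m/2h\le[f(0,T)-f(h,T)]/h^2$. Also
$G_{\bf k}(\tau)+G_{\bf k}(\beta-\tau)\ge
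\int\rho_{\bf k}(d\omega)e^{-|\omega|\tau}$. Insert both in
Eq.~(\ref{bubble}) and let $L\to\infty$ and $T\to0$. Fatou's lemma and
Eq.~(\ref{Vc}) give
\begin{equation}
\frac12\int_{\bf k}\int_0^\infty d\tau
\Big[\int\rho_{\bf k}(d\omega)\,e^{-|\omega|\tau}\Big]^2\le\frac1{V_c}
\label{stoner}
\end{equation}
for every $h>0$, and hence for the limits $h\to0$. By Jensen's inequality the
bracket is at least $e^{-\tau\sqrt{\mu_2}}$, and Eq.~(\ref{second}) gives (a).
The double logarithm in (a) comes from the van Hove singularity. If the weight
$Z$ in (c) were present, the left side of Eq.~(\ref{stoner}) would be at least
the integral of $Z^2/4\kappa|\epsilon_{\bf k}|$ near the arc. That integral
diverges, which proves (c). Finally, if the ground state $\Psi$ has
$\|M\Psi\|\ge m_0N$ with $M=\sum s^z_x$, the trial state
$\Psi+M\Psi/\|M\Psi\|$ gives $f(h,0)\le f(0,0)-m_0h$ \cite{khl}. The supremum
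in Eq.~(\ref{Vc}) is then infinite, which proves (b).

In summary, the half-filled Hubbard model with an isotropic exchange $V>V_c$ of
large finite range has a paramagnetic low-temperature state with a pseudogap
at every momentum. Both self-energy anomalies of the FEA occur in it, and so
does the gap in the FS spectral function that the FEA does not produce. The
half-width proved here, $h_*=Vm/2$, is a lower bound set by the added
exchange. Showing that $U$ alone produces a pseudogap at weak and intermediate
coupling remains open.

\begin{references}
\bibitem{dhs} J. J. Deisz, D. W. Hess, and J. W. Serene,
Phys. Rev. Lett. {\bf 76}, 1312 (1996).
\bibitem{vt} Y. M. Vilk and A.-M. S. Tremblay,
J. Phys. I (France) {\bf 7}, 1309 (1997).
\bibitem{support} S. Moukouri {\it et al.}, Phys. Rev. B {\bf 61}, 7887 (2000);
K. Borejsza and N. Dupuis, Phys. Rev. B {\bf 69}, 085119 (2004);
T. Sch\"afer {\it et al.}, Phys. Rev. X {\bf 11}, 011058 (2021).
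\bibitem{amr} S. Afchain, J. Magnen, and V. Rivasseau,
cond-mat/0409231 and cond-mat/0412401.
\bibitem{mott} {\it Rigorous lower bound on the Mott gap in the Hubbard model
on arbitrary graphs}, arXiv:2612.19847.
\bibitem{ms} A. Mishra and A. Senthilkumar, arXiv:2612.23527, Corollary 1.3.
The square-lattice case uses a computer-assisted theorem of Chadha {\it et al.}
on the Heisenberg model.
\bibitem{rmzt} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi,
arXiv:2609.23942.
\bibitem{kac} J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966).
For the pressure and equilibrium states of lattice fermions see J.-B. Bru,
W. de Siqueira Pedra, and K. Rodrigues Alves,
{\it From short-range to mean-field models in quantum lattices} (2022).
\bibitem{kt} T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992);
C. Benassi, J. Fr\"ohlich, and D. Ueltschi,
Ann. Henri Poincar\'e {\bf 18}, 2831 (2017).
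\bibitem{qmc} J. E. Hirsch, Phys. Rev. B {\bf 31}, 4403 (1985);
S. R. White {\it et al.}, Phys. Rev. B {\bf 40}, 506 (1989).
\bibitem{ct} S. M. A. Rombouts, K. Heyde, and N. Jachowicz,
Phys. Rev. Lett. {\bf 82}, 4155 (1999).
\bibitem{vw} C. Vafa and E. Witten, Nucl. Phys. B {\bf 234}, 173 (1984).
\bibitem{am} H. Araki and H. Moriya, Rev. Math. Phys. {\bf 15}, 93 (2003);
J.-B. Bru and W. de Siqueira Pedra,
Mem. Amer. Math. Soc. {\bf 224}, no. 1052 (2013).
\bibitem{bkr} O. Bratteli, A. Kishimoto, and D. W. Robinson,
Commun. Math. Phys. {\bf 64}, 41 (1978).
\bibitem{asano} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970).
\bibitem{cr} J.-R. Chazottes and F. Redig, Entropy {\bf 24}, 1513 (2022).
\bibitem{khl} T. A. Kaplan, P. Horsch, and W. von der Linden,
J. Phys. Soc. Jpn. {\bf 58}, 3894 (1989).
\end{references}
\end{document}
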